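\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\newcommand{\MC}{\operatorname{MC}}
\newcommand{\SMC}{\operatorname{SMC}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\piv}{\operatorname{piv}}
\newcommand{\wdd}{\operatorname{wd}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[The Pieri formula for motivic Chern classes via a blow-up]{The Pieri formula for motivic Chern classes of Schubert cells via a blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

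\begin{abstract}
We give a short geometric proof of the Pieri formula of Fan, Guo, Su and Xiong for equivariant motivic Chern classes of Schubert cells in Grassmannians. Blowing up $\Gr(k,n)$ along $\Gr(k-1,n-1)$ produces a recursion in $n$ for multiplication by Chern classes, and the ribbon operators satisfy the same recursion by inspection. No Hecke algebra or localization is involved. The same blow-up also yields their relation between motivic Chern classes and Segre motivic classes, and hence the Pieri formula for the latter.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to derive the Pieri formula for motivic Chern classes of Schubert cells directly from the functorial properties of these classes. Motivic Chern classes were introduced by Brasselet, Sch\"urmann and Yokura \cite{BSY}, and their equivariant theory was developed in \cite{FRW,AMSS}. For Schubert cells, Mihalcea, Naruse and Su \cite{MNS} found the rule for multiplying by a line bundle. In the Grassmannian $\Gr(k,n)$, the rule for multiplying by a Chern class $c_r(\cV^\vee)$ of the dual tautological bundle is the main theorem of Fan, Guo, Su and Xiong \cite{FGSX}. It extends formulas of Lenart \cite{Lenart} in K-theory and of Fan, Guo and Xiong \cite{FGX} for Chern--Schwartz--MacPherson classes.

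The rule is phrased in terms of partitions $\lambda$ inside the $k\times(n-k)$ rectangle $(n-k)^k$. A \emph{ribbon} is a nonempty connected skew shape $\mu/\lambda$ without a $2\times2$ square. Its top right box is the \emph{head}, its bottom left box is the \emph{tail}, and $\wdd(\mu/\lambda)$ counts its columns. For $1\le i\le k$, the \emph{ribbon Schubert operator} of \cite{FGSX}, written here as $R_i$, acts on formal linear combinations of partitions by
\begin{equation}\label{eq:ribbon}
R_i\,\lambda=t_{\lambda_i+k+1-i}\cdot\lambda+(1+y)\sum_{\mu}(1-t_{\mu_i+k+1-i})\,(-y)^{\wdd(\mu/\lambda)-1}\cdot\mu .
\end{equation}
Here $t_1,\ldots,t_n$ are the equivariant parameters, and $\mu\subseteq(n-k)^k$ runs over the partitions for which $\mu/\lambda$ is a ribbon with head in row $i$. Let $M_\lambda=\MC_y(Y(\lambda)^\circ)$ be the equivariant motivic Chern class of the opposite Schubert cell.

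\begin{Thm}[\cite{FGSX}]\label{ThmA}
For $\lambda\subseteq(n-k)^k$ and $0\le r\le k$, we have in $K_T(\Gr(k,n))[y]$
\begin{equation}\label{eq:pieri}
c_r(\cV^\vee)\cdot M_\lambda=\sum_{1\le i_1<\cdots<i_r\le k}R_{i_r}\cdots R_{i_1}M_\lambda ,
\end{equation}
where the right-hand side is obtained by applying the operators to $\lambda$ and then replacing each partition $\mu$ with $M_\mu$.
\end{Thm}

For instance, in $\Gr(2,4)$ the expansion of $R_2R_1(1,0)$ gives
\begin{align*}
c_2(\cV^\vee)\cdot M_{(1,0)}
&=t_1t_3\,M_{(1,0)}+(1+y)(1-t_2)t_3\,M_{(1,1)}+(1+y)t_1(1-t_4)\,M_{(2,0)}\\
&\quad+(1+y)^2(1-t_2)(1-t_4)\,M_{(2,1)}-y(1+y)(1-t_4)(1+y-yt_3)\,M_{(2,2)}.
\end{align*}

The only earlier proof of Theorem \ref{ThmA} that we know is the original one \cite[Sections 3--5]{FGSX}. It lifts the problem to the complete flag variety, transfers it to an affine Hecke algebra by means of dual bases and parabolic symmetrizers, and then straightens products of Hecke generators.

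Our strategy is to induct on $n$. The blow-up of $\Gr(k,n)$ along $\Gr(k-1,n-1)$ is a projective bundle over $\Gr(k,n-1)$. On it, the Chern polynomials of the two tautological bundles of rank $k$ differ by a class supported on the exceptional divisor. This difference accounts for the ribbons whose head is the top right corner of the rectangle, and the induction does the rest. The weights in \eqref{eq:ribbon} become visible: $1+y$ comes from the conormal sequence of the divisor, and the power of $-y$ is the $\chi_y$-genus of an affine space. Apart from standard equivariant K-theory, we use only the four general properties of $\MC_y$ listed in Theorem \ref{th:MC}.

The blow-up also handles the Segre motivic classes $S_\lambda=\SMC_y(Y(\lambda)^\circ)$, whose definition is recalled in Section \ref{sec:segre}. Put $\tau_\lambda=\prod_{i=1}^k(1-t_{\lambda_i+k+1-i})$, and let $\Omega$ denote the cotangent bundle.

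\begin{Thm}[\cite{FGSX}]\label{ThmB}
Let $\lambda\subseteq(n-k)^k$.
\begin{enumerate}[\rm(i)]
\item We have $\lambda_y(\Omega_{\Gr(k,n)})\cdot[\det\cV]\cdot S_\lambda=\tau_\lambda\cdot M_\lambda$.
\item Formula \eqref{eq:pieri} holds with $S$ in place of $M$, provided that the factor $1-t_{\mu_i+k+1-i}$ in \eqref{eq:ribbon} is changed to $1-t_{\lambda_j+k+1-j}$, where $j$ is the row of the tail of $\mu/\lambda$.
\end{enumerate}
\end{Thm}

In \cite{FGSX}, part (ii) requires a bijection between head-indexed and tail-indexed ribbon operators, and (i) is deduced from the two Pieri formulas. We prove (i) directly and read off (ii).

Several of our ingredients have precedents. Computing classes of Schubert cells one projective bundle and one boundary divisor at a time is the method of Aluffi and Mihalcea \cite{AM09,AM16} and of \cite{AMSS}. The class $A-B$ in Lemma \ref{lem:divisor} is a relative form of the known class of the complement of a smooth divisor \cite{Weber}, whose twists by line bundles were studied by Koncki and Weber \cite{KW}. Splitting $\Gr(k,n)$ into $\Gr(k,n-1)$ and $\Gr(k-1,n-1)$ underlies the tensor product structure of stable envelopes \cite{MO}, and push-pull operators through two-step flag varieties are central to \cite{GKS,GKM}. In a related direction, Pushkar, Smirnov and Zeitlin \cite{PSZ} identified quantum multiplication by exterior powers of $\cV$ on $T^*\Gr(k,n)$ with a Baxter operator. Our contribution is the commutation relation \eqref{eq:comm2} and the observation that it proves Theorem \ref{ThmA}.

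The paper is arranged as follows. Section \ref{sec:geom} fixes notation and records two lemmas on motivic Chern classes. Section \ref{sec:blowup} establishes the geometric recursion, and Section \ref{sec:proofA} matches it with the ribbon operators, which proves Theorem \ref{ThmA}. Section \ref{sec:segre} is needed only for Theorem \ref{ThmB}.

\section{Geometric background}\label{sec:geom}

Throughout, a torus $T$ acts diagonally on $\CC^n=\langle e_1,\ldots,e_n\rangle$, and
\[
t_a=1-[\CC e_a]\in K_T(\pt).
\]
We allow any such torus, so that the same $T$ acts on $\CC^{n-1}=\langle e_1,\ldots,e_{n-1}\rangle$. All varieties are complex and quasi-projective, and all maps and bundles are $T$-equivariant. See \cite{CG} for equivariant K-theory.

\subsection{Schubert cells and Chern classes}

The \emph{pivot} of a nonzero vector is the position of its first nonzero coordinate. The pivots of the nonzero vectors in $V\in\Gr(k,n)$ form a $k$-element set $\piv(V)\subseteq\{1,\ldots,n\}$. We identify $\lambda\subseteq(n-k)^k$ with the subset
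\[
I=\{a_1>\cdots>a_k\},\qquad a_i=\lambda_i+k+1-i,
\]
and write $M_I=M_\lambda$. The opposite Schubert cell, that is, the orbit of $\langle e_a\colon a\in I\rangle$ under the lower triangular group, is
\[
Y(\lambda)^\circ=\{V\in\Gr(k,n)\colon \piv(V)=I\}.
\]
For $a<b$, set $h_I(a,b)=\#\{c\notin I\colon a<c<b\}$.

For a bundle $\cE$ of rank $d$, let $\lambda_y(\cE)=\sum_r y^r[\Lambda^r\cE]$. As in \cite{FGSX}, the K-theoretic Chern classes of $\cE^\vee$ are defined by
\[
C(\cE):=\sum_{r=0}^d z^rc_r(\cE^\vee)=\sum_{r=0}^d(1+z)^{d-r}(-z)^r[\Lambda^r\cE].
\]
Both $\lambda_y$ and $C$ are multiplicative in short exact sequences, and $C(\mathcal L)=1+z(1-[\mathcal L])$ for a line bundle $\mathcal L$.

\subsection{Motivic Chern classes}

\begin{Th}[{\cite{BSY,FRW}, \cite[Theorem 4.2]{AMSS}}]\label{th:MC}
To every morphism $S\to X$ with $X$ nonsingular, taken up to isomorphism over $X$, is attached a class $\MC_y[S\to X]\in K_T(X)[y]$ with the following properties.
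\begin{enumerate}[\rm(i)]
\item It is additive under decompositions of $S$ into $T$-stable locally closed subsets.
\item If $f\colon X\to Y$ is proper and $Y$ is nonsingular, then $f_*\MC_y[S\to X]=\MC_y[S\to Y]$.
\item $\MC_y[\operatorname{id}_X]=\lambda_y(\Omega_X)$.
\item If $f\colon Z\to X$ is smooth, then $\MC_y[S\times_XZ\to Z]=\lambda_y(\Omega_{Z/X})\cdot f^*\MC_y[S\to X]$.
\end{enumerate}
\end{Th}

For a subvariety $S\subseteq X$, one writes $\MC_y(S)=\MC_y[S\hookrightarrow X]$. The first lemma is standard.

\begin{Lemma}\label{lem:affine}
If $E$ is a $T$-module of dimension $h$, then
\[
\MC_y[S\times E\to X]=(-y)^h\MC_y[S\to X].
\]
\end{Lemma}

\begin{proof}
Since $E$ is a sum of characters, we may assume $h=1$. Compactify $E$ to $\mathbb P^1=E\sqcup\{\infty\}$. The $T$-modules $H^0(\mathbb P^1,\cO)$ and $H^1(\mathbb P^1,\Omega)$ are trivial, so $\chi(\mathbb P^1,\lambda_y(\Omega))=1-y$. Properties (iv) and (ii) for $X\times\mathbb P^1\to X$ give $\MC_y[S\times\mathbb P^1\to X]=(1-y)\MC_y[S\to X]$. Now subtract the class of $S\times\{\infty\}$.
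\end{proof}

\begin{Lemma}\label{lem:divisor}
Let $Z\to X'$ be a smooth morphism of nonsingular varieties, and let $j\colon D\hookrightarrow Z$ be a $T$-stable divisor that is smooth over $X'$. Put $A=\lambda_y(\Omega_{Z/X'})$ and $B=j_*\lambda_y(\Omega_{D/X'})$. Then
\begin{equation}\label{eq:divisor}
\big([\cO(D)]-1\big)(A-B)=(1+y)B.
\end{equation}
\end{Lemma}

\begin{proof}
Let $N=[\cO(-D)]$. The conormal sequence gives $j^*A=(1+y\,j^*N)\,\lambda_y(\Omega_{D/X'})$. Applying $j_*$ and using $[\cO_D]=1-N$, we get $(1-N)A=(1+yN)B$. Hence $(1-N)(A-B)=(1+y)NB$, and we divide by $N$.
\end{proof}

\section{A recursion from the blow-up}\label{sec:blowup}

\subsection{Main result}

Let $1\le k\le n$ and $\ell=\CC e_n$. Consider
\[
X=\Gr(k,n),\qquad X'=\Gr(k,n-1),\qquad X''=\Gr(k-1,n-1),
\]
with tautological bundles $\cV,\cV',\cV''$ and classes of cells $M_I,M'_I,M''_J$. Let $\iota\colon X''\to X$ be the embedding $U\mapsto U\oplus\ell$. If $k=n$, then $X'$ is empty and the statements involving it are void. Define
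\[
Z=\{(V,W)\in X\times X'\colon V\subset W\oplus\ell\},\qquad D=\{(V,W)\in Z\colon \ell\subseteq V\}.
\]
A point of $D$ has the form $(U\oplus\ell,W)$ with $U$ a hyperplane in $W$, and we let $\rho$ send it to $U$. With $\beta$ and $\pi$ the two projections, we have a commutative diagram
\[
\begin{CD}
D @>{j}>> Z @>{\pi}>> X'\\
@V{\rho}VV @VV{\beta}V\\
X'' @>{\iota}>> X.
\end{CD}
\]
Over $X'$, the variety $Z$ is the $\mathbb P^k$-bundle of hyperplanes in $\cV'\oplus\ell$, and $D$ is a $\mathbb P^{k-1}$-subbundle. (The map $\beta$ is the blow-up along $X''$, but we shall only use the description just given.) With $A$ and $B$ as in Lemma \ref{lem:divisor}, define for $\alpha\in K_T(X')[y,z]$
\[
\Phi(\alpha)=\beta_*\big((A-B)\cdot\pi^*\alpha\big),\qquad
\Psi(\alpha)=\rho_*\big(\lambda_y(\Omega_{D/X'})\cdot j^*\pi^*\alpha\big).
\]
Finally, abbreviate $\kappa=z(1+y)(1-t_n)$.

\begin{Th}\label{th:rec}
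{\rm(i)} For subsets $I,J\subseteq\{1,\ldots,n-1\}$ of sizes $k$ and $k-1$,
\[
\iota_*M''_J=M_{J\cup\{n\}},\qquad \Phi(M'_I)=M_I,\qquad
\Psi(M'_I)=\sum_{a\in I}(-y)^{h_I(a,n)}M''_{I\setminus\{a\}}.
\]
{\rm(ii)} Let $C$ denote, on each Grassmannian, multiplication by the polynomial $C(\,\cdot\,)$ of its tautological bundle. Then
\begin{align}
C\,\iota_*&=(1+zt_n)\,\iota_*\,C,\label{eq:comm1}\\
C\,\Phi&=\Phi\,C+\kappa\,\iota_*\,C\,\Psi.\label{eq:comm2}
\end{align}
\end{Th}

\subsection{Proof of Theorem \ref{th:rec}}

\begin{proof}[Proof of {\rm(i)}]
We have $n\in\piv(V)$ if and only if $\ell\subseteq V$. Thus $\iota$ maps the cell of $J$ isomorphically onto the cell of $J\cup\{n\}$, which gives the first formula.

Let $S\subseteq X'$ be the cell of $I$. Apply Theorem \ref{th:MC}(iv) to $\pi$ and to $\pi j$. By additivity and functoriality,
\[
\Phi(M'_I)=\MC_y[\pi^{-1}(S)\setminus D\to X],\qquad \Psi(M'_I)=\MC_y[\pi^{-1}(S)\cap D\to X''].
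\]
If $\ell\not\subseteq V$, then $(V,W)\in Z$ exactly when $W$ is the projection of $V$ to $\CC^{n-1}$, and this projection preserves pivots. So $\beta$ maps $\pi^{-1}(S)\setminus D$ isomorphically onto the cell of $I$ in $X$. This is the second formula.

The variety $\pi^{-1}(S)\cap D$ consists of the pairs $U\subset W$ with $\piv(W)=I$. For such a pair, $\piv(U)=I\setminus\{a\}$ for some $a\in I$. Fix $a$. Every $U$ with this pivot set is complementary in $\CC^{n-1}$ to the $T$-stable subspace $\langle e_c\colon c<n,\ c\notin I\setminus\{a\}\rangle$. Hence $W=U\oplus L$ for a unique line $L$ in that subspace, and $\piv(W)=I$ if and only if $L$ has pivot $a$, that is,
\[
L=\CC\Big(e_a+\sum_{a<c<n,\ c\notin I}x_ce_c\Big),\qquad x_c\in\CC.
\]
The stratum indexed by $a$ is therefore the product of the cell of $I\setminus\{a\}$ with a $T$-module of dimension $h_I(a,n)$. Lemma \ref{lem:affine} gives the third formula.
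\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Since $\iota^*\cV=\cV''\oplus\ell$ and $C(\ell)=1+zt_n$, equation \eqref{eq:comm1} is the projection formula.

For \eqref{eq:comm2} we work on $Z$ and omit pullbacks. Let $\cQ=(\cV'\oplus\ell)/\cV$, a line bundle. The divisor $D$ is the zero scheme of the map $\ell\to\cQ$, so
\begin{equation}\label{eq:OD}
\cO(D)\cong\cQ\otimes\ell^{-1}.
\end{equation}
Using $C(\cV)C(\cQ)=C(\cV')C(\ell)$ and $C(\ell)-C(\cQ)=z([\cQ]-[\ell])$, we obtain
\[
C(\ell)\big(C(\cV)-C(\cV')\big)=C(\cV)\big(C(\ell)-C(\cQ)\big)=z(1-t_n)\big([\cO(D)]-1\big)C(\cV).
\]
Multiply by $A-B$. By Lemma \ref{lem:divisor}, the right-hand side becomes $\kappa\,C(\cV)B$. On $D$ we have $C(\cV)=C(\ell)C(\cV'')$, and the polynomial $C(\ell)=1+zt_n$ can be cancelled because its constant term is $1$. Thus
\[
\big(C(\cV)-C(\cV')\big)(A-B)=\kappa\,j_*\big(C(\cV'')\,\lambda_y(\Omega_{D/X'})\big).
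\]
Multiply by $\pi^*\alpha$ and apply $\beta_*$. As $\beta j=\iota\rho$, the projection formula turns this into \eqref{eq:comm2}.
\end{proof}

\section{Proof of Theorem \ref{ThmA}}\label{sec:proofA}

Let $\MM_{k,n}$ be the free $K_T(\pt)[y,z]$-module with basis $v_I$, indexed by the $k$-subsets of $\{1,\ldots,n\}$. We first rewrite \eqref{eq:ribbon} in this basis. A skew shape $\mu/\lambda$ in the rectangle is a ribbon with head in row $i$ and tail in row $j\ge i$ precisely when
\[
\lambda_i<\mu_i\le\lambda_{i-1},\qquad \mu_s=\lambda_{s-1}+1\quad(i<s\le j),\qquad \mu_s=\lambda_s\quad\text{otherwise},
\]
where $\lambda_0=n-k$. In terms of $I=\{a_1>\cdots>a_k\}$, with $a_0=n+1$, this says that $a=a_j$ is replaced by an element $b=\mu_i+k+1-i$ satisfying $a_i<b<a_{i-1}$. Exactly $j-i$ elements of $I$ lie strictly between $a$ and $b$, so the width is $\mu_i-\lambda_j=b-a-(j-i)=h_I(a,b)+1$. Therefore
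\begin{equation}\label{eq:subsets}
R_i\,v_I=t_{a_i}v_I+(1+y)\sum_{a_i<b<a_{i-1}}\ \sum_{a\in I,\ a<b}(1-t_b)(-y)^{h_I(a,b)}\,v_{(I\setminus\{a\})\cup\{b\}}.
\end{equation}

On each $\MM_{k,n}$ put $P=(1+zR_k)\cdots(1+zR_1)$. Following Theorem \ref{th:rec}(i), define linear maps
\begin{align*}
\bar\iota&\colon\MM_{k-1,n-1}\to\MM_{k,n}, & v_J&\mapsto v_{J\cup\{n\}},\\
\bar\Phi&\colon\MM_{k,n-1}\to\MM_{k,n}, & v_I&\mapsto v_I,\\
\bar\Psi&\colon\MM_{k,n-1}\to\MM_{k-1,n-1}, & v_I&\mapsto\textstyle\sum_{a\in I}(-y)^{h_I(a,n)}v_{I\setminus\{a\}}.
\end{align*}

\begin{Lemma}\label{lem:comb}
We have $P\,\bar\iota=(1+zt_n)\,\bar\iota\,P$ and $P\,\bar\Phi=\bar\Phi\,P+\kappa\,\bar\iota\,P\,\bar\Psi$.
\end{Lemma}

\begin{proof}
We read off four relations from \eqref{eq:subsets}. If $n\in I$, then $a_1=n$, the sum in $R_1v_I$ is empty, and no $R_i$ moves $n$. If $n\notin I$, then the value $b=n$ occurs only for $i=1$, and it occurs with every $a\in I$. So, for $i\ge2$,
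\[
R_1\bar\iota=t_n\bar\iota,\qquad R_i\bar\iota=\bar\iota R_{i-1},\qquad
R_1\bar\Phi=\bar\Phi R_1+(1+y)(1-t_n)\,\bar\iota\,\bar\Psi,\qquad R_i\bar\Phi=\bar\Phi R_i.
\]
The second relation gives $(1+zR_k)\cdots(1+zR_2)\,\bar\iota=\bar\iota\,P$. Both identities now follow by applying the factor $1+zR_1$ of $P$ first and the remaining factors afterwards.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $m\colon\MM_{k,n}\to K_T(\Gr(k,n))[y,z]$ be the linear map $v_I\mapsto M_I$. Formula \eqref{eq:pieri} is the coefficient of $z^r$ in the identity $Cm=mP$, which we prove by induction on $n$. If $k=0$, and in particular if $n=0$, then $C$ and $P$ are identity maps. Let $k\ge1$. Theorem \ref{th:rec}(i) states that
\[
\iota_*m=m\bar\iota,\qquad \Phi m=m\bar\Phi,\qquad \Psi m=m\bar\Psi.
\]
Using in turn Theorem \ref{th:rec}(ii), the induction hypothesis and Lemma \ref{lem:comb}, we get
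\begin{align*}
Cm\,\bar\iota&=(1+zt_n)\,\iota_*Cm=(1+zt_n)\,m\,\bar\iota P=mP\,\bar\iota,\\
Cm\,\bar\Phi&=\Phi\,Cm+\kappa\,\iota_*Cm\,\bar\Psi=m\big(\bar\Phi P+\kappa\,\bar\iota P\bar\Psi\big)=mP\,\bar\Phi.
\end{align*}
Every $v_I$ lies in the image of $\bar\iota$ or of $\bar\Phi$, so $Cm=mP$.
\end{proof}

\section{Proof of Theorem \ref{ThmB}}\label{sec:segre}

On a nonsingular variety $X$, let $\cD$ be the Serre duality involution of $K_T(X)[y^{\pm1}]$, given by $\cD(y^s[\cE])=(-1)^{\dim X}y^{-s}[\cE^\vee\otimes\omega_X]$. By Grothendieck--Serre duality, it commutes with proper pushforward. With $d_I=k(n-k)-|\lambda|$ the dimension of the cell, the Segre motivic class is
\[
S_\lambda=S_I=(-y)^{d_I}\,\frac{\cD(M_I)}{\lambda_y(\Omega_{\Gr(k,n)})},
\]
where scalars are extended to the fraction field of $K_T(\pt)[y]$.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Write $\tau_I=\prod_{a\in I}(1-t_a)$. Part (i) is the identity
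\begin{equation}\label{eq:dual}
(-y)^{d_I}[\det\cV]\cdot\cD(M_I)=\tau_IM_I.
\end{equation}
We induct on $n$, the case $k=0$ being trivial. If $I=J\cup\{n\}$, then $M_I=\iota_*M''_J$, the two cells have equal dimension, and $\iota^*[\det\cV]=(1-t_n)[\det\cV'']$. So \eqref{eq:dual} follows from its analogue on $X''$.

Suppose $n\notin I$. For a smooth map $f$ of relative dimension $d$ with relative cotangent bundle $\Omega_f$, the isomorphisms $\Lambda^r\Omega_f^\vee\otimes\det\Omega_f\cong\Lambda^{d-r}\Omega_f$ give
\[
(-y)^d\,\cD\big(\lambda_y(\Omega_f)\,f^*\alpha\big)=\lambda_y(\Omega_f)\,f^*\cD(\alpha).
\]
Apply this to $\pi$ and $\pi j$, of relative dimensions $k$ and $k-1$, and then use \eqref{eq:divisor}:
\[
(-y)^k\,\cD\big((A-B)\,\pi^*\alpha\big)=(A+yB)\,\pi^*\cD(\alpha)=[\cO(D)]\,(A-B)\,\pi^*\cD(\alpha).
\]
By \eqref{eq:OD} we have $\det\cV\otimes\cO(D)\cong\det\cV'$ on $Z$. Pushing forward along $\beta$ yields
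\[
(-y)^k[\det\cV]\cdot\cD\big(\Phi(\alpha)\big)=\Phi\big([\det\cV']\cdot\cD(\alpha)\big).
\]
Take $\alpha=M'_I$. The dimension of the cell of $I$ in $X$ exceeds that in $X'$ by $k$, so \eqref{eq:dual} follows from its analogue on $X'$. This proves (i).

By (i), $S_I=u\,\tau_IM_I$ for a class $u$ independent of $I$. Hence Theorem \ref{ThmA} holds for the classes $S_I$ once the coefficient of each $v_{I'}$ in $R_iv_I$ is multiplied by $\tau_I/\tau_{I'}$. For $I'=(I\setminus\{a\})\cup\{b\}$ this ratio is $(1-t_a)/(1-t_b)$. It changes the factor $1-t_b$ in \eqref{eq:subsets} to $1-t_a$, where $a=\lambda_j+k+1-j$ and $j$ is the row of the tail. This proves (ii).
\end{proof}

\end{document}
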